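\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{say}[thm]{}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bv}{{\bf v}}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title[Rigid divisors and a parabolic Torelli theorem]{Rigid divisors and the Torelli theorem for parabolic vector bundles over an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Parabolic bundles, elementary transformations, Torelli theorem}

\begin{abstract}
Fassarella and Justo showed that an elliptic curve with $n\ge 3$ marked points can be recovered from its moduli space of rank two parabolic bundles with weights $\big(\frac12,\dots,\frac12\big)$ and fixed determinant of degree one. We give a short proof of their theorem which does not use Higgs bundles.
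\end{abstract}

\maketitle

\section{Introduction}

Mumford and Newstead \cite{MN68} proved that a smooth projective curve of genus $g\ge 2$ can be recovered from its moduli space of rank two bundles with fixed determinant of odd degree. For parabolic bundles one wants to recover the marked points as well. Results of this kind are due to Biswas, Holla and Kumar \cite{BHK10} for $g=0$, to Balaji, Biswas and del Ba\~no Rollin \cite{BBR01} for $g\ge 2$, and to Alfaya and G\'omez \cite{AG19} for $g\ge 4$ and any rank.

Now let $C$ be an elliptic curve, $S\subset C$ a set of $n$ points and $w\in C$. Write $\M(C,S,w)$ for the moduli space of rank two parabolic bundles on $(C,S)$ that have determinant $\cO_C(w)$ and are semistable for the central weight $\big(\frac12,\dots,\frac12\big)$. We give a new proof of the following theorem of Fassarella and Justo \cite{FJ20} (see Theorem \ref{main inside}).

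\begin{thm}\label{main}
Let $(C,S)$ and $(C',S')$ be elliptic curves with $n\ge 3$ distinct marked points each, and let $w\in C$, $w'\in C'$. If $\M(C,S,w)\simeq\M(C',S',w')$, then some isomorphism $C\to C'$ maps $S$ onto $S'$.
\end{thm}

For $n=2$ the statement fails, since the moduli space is always $\P^1\times\P^1$ \cite{FV16}.

The proof in \cite{FJ20} is the only one known to us. It classifies the nonstable indecomposable parabolic bundles, bounds the complement of the cotangent bundle in the moduli space of Higgs bundles, reconstructs the Hitchin map, detects its discriminant using Prym varieties and compactified Jacobians, and ends with projective duality. None of these steps is needed here. Two dimension counts show that $\M=\M(C,S,w)$ has a birational map to $(\P^1)^n$ which contracts a single divisor $\Delta$, and the image of $\Delta$ is a curve from which $(C,S)$ can be read off. The key point is Proposition \ref{rigid}: up to elementary transformations, $\Delta$ is the only prime divisor of $\M$ no multiple of which moves. Its proof is a few lines of linear algebra. Apart from textbook algebraic geometry, we use only the basic properties of $\M$ and the classification of rank two bundles on an elliptic curve.

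Several ingredients have appeared before. Fern\'andez Vargas \cite{FV16} obtained a Torelli theorem for $n=2$ by adding to $\P^1\times\P^1$ the datum of an embedded copy of $C$, and our last step follows his idea. (See \cite{AKL26} for an analogue in rank three with one marked point.) For $n=3$, trivial determinant and small weights, Boozer \cite{Bo20} used Hecke modifications to present the moduli space as the blow-up of $(\P^1)^3$ along an elliptic curve. The maps $f$ and $q$ of Section \ref{model} are versions of his for $n$ points. The product $(\P^1)^n$ occurs as the moduli space for another choice of weights in \cite{FLM20}. Finally, the idea of normalizing an isomorphism by means of the effective cone and its symmetries comes from genus zero, see \cite{Mu05,AM16} and especially \cite{AC17}.

\medskip

\noindent{\bf Notation and conventions.} The ground field is $\mathbb C$. Divisors are Weil divisors, and $\sim$ denotes linear equivalence. We put $J=\Pic^0(C)$. A subset of $\{1,\dots,n\}$ is called even or odd according to its cardinality, and $I\triangle K$ is the symmetric difference. In indices we write $i$ for $\{i\}$ and $ij$ for $\{i,j\}$.

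\section{Rank two bundles on an elliptic curve}

This section collects the standard facts that we use. Fix an elliptic curve $C$, a point $w\in C$ and $S=\{p_1,\dots,p_n\}\subset C$ with $n\ge 3$.

\begin{say}{\bf Vector bundles.}\label{atiyah}
By \cite{At57}, a rank two bundle with determinant $\cO_C(w)$ is either the unique stable one, denoted $E_1$, or of the form $L\oplus L^{-1}(w)$ with $\deg L\le 0$. Line subsheaves of $E_1$ have degree at most $0$. If $\deg L=-k\le 0$, then $\Hom(E_1,L)=0$ by stability, so Serre duality and Riemann--Roch give
\begin{equation}\label{RR}
\dim\Hom(L,E_1)=2k+1.
\end{equation}
In particular, each $L\in J$ is isomorphic to exactly one subsheaf of $E_1$, and this subsheaf is a subbundle.

For a line bundle $\Lambda$ of even degree, the moduli space $\N(\Lambda)$ of S-equivalence classes of semistable rank two bundles with determinant $\Lambda$ is isomorphic to $\P^1$. If $\deg\Lambda=0$, each such bundle is either a direct sum of two elements of $J$ or an extension of an element of $J$ by itself, and
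\[
J\longrightarrow\N(\Lambda),\qquad L\longmapsto[L\oplus(L^{-1}\otimes\Lambda)],
\]
is a double cover with involution $L\mapsto L^{-1}\otimes\Lambda$ \cite{At57,Tu93}. Thus $L\in J$ maps to the class of a semistable bundle $F$ if and only if $\Hom(L,F)\ne0$.
\end{say}

\begin{say}{\bf Parabolic bundles.}\label{parabolic}
A parabolic bundle $E_\bv$ is a rank two bundle $E$ together with a collection $\bv=(V_1,\dots,V_n)$ of lines $V_i\subset E_{p_i}$. It is \emph{stable} for the central weight if every line subbundle $L\subset E$ satisfies
\begin{equation}\label{stab}
2\deg L-\deg E+m(L)<\frac n2,\qquad\text{where }\ m(L)=\#\{i: L_{p_i}=V_i\},
\end{equation}
and \emph{semistable} if the weak inequality always holds. Stability is an open condition in families, and the automorphisms of a stable parabolic bundle are scalars.

By \cite{MS80}, the semistable parabolic bundles with determinant $\cO_C(w)$ have a coarse moduli space $\M$, which is an irreducible normal projective variety of dimension $n$. The isomorphism classes of stable ones form an open subset $\M^s$. Every other point is represented by a direct sum $L\oplus L^{-1}(w)$ in which each $V_i$ lies in a summand and $L$ gives equality in \eqref{stab}. Such a point is determined by $L$ and the set $\{i:L_{p_i}=V_i\}$, and this set determines $\deg L$. Hence $\dim(\M\setminus\M^s)\le 1\le n-2$.
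\end{say}

\begin{say}{\bf Elementary transformations.}
For $I\subset\{1,\dots,n\}$ put $S_I=\sum_{i\in I}p_i$ and
\[
E^I=\ker\Big(E\longrightarrow\bigoplus_{i\in I}E_{p_i}/V_i\Big).
\]
This is a vector bundle with determinant $(\det E)(-S_I)$, and it does not depend on the lines $V_i$ with $i\notin I$. We make it a parabolic bundle by choosing the line $\ker(E^I_{p_i}\to E_{p_i})$ for $i\in I$ and keeping $V_i$ for $i\notin I$. In terms of a coordinate $x$ at $p_i$, $i\in I$, a local frame $(s,t)$ whose first vector spans the parabolic line is replaced by the frame $(xt,s)$, which has the same property. This gives
\begin{equation}\label{compose}
(E^K)^I=E^{I\triangle K}(-S_{I\cap K}).
\end{equation}
Passing from $L\subset E$ to $L\cap E^i\subset E^i$ changes $(\deg L,\deg E,m(L))$ by $(0,-1,-1)$ if $L_{p_i}=V_i$, and by $(-1,-1,1)$ otherwise. In both cases the left side of \eqref{stab} is unchanged. For each even $I$, fix a square root $R_I$ of $\cO_C(S_I)$. Since the construction works in families, $E\mapsto E^I\otimes R_I$ defines an involution
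\[
e_I:\M\longrightarrow\M,
\]
called an \emph{elementary transformation}.
\end{say}

\section{A birational map to a product of lines}\label{model}

\begin{say}{\bf Parabolic structures on $E_1$.}
Let $P_i=\N(\cO_C(w-p_i))\simeq\P^1$ and let $q_i:J\to P_i$ be the double cover of \ref{atiyah}. Its involution is $L\mapsto L^{-1}(w-p_i)$. Put
\[
P=P_1\times\dots\times P_n,\qquad q=(q_1,\dots,q_n):J\longrightarrow P,\qquad \Gamma=q(J).
\]
The map $q$ is injective: if $q(L)=q(M)$ with $L\not\simeq M$, then $L\otimes M\simeq\cO_C(w-p_i)$ for every $i$, contradicting $p_1\ne p_2$. So $q:J\to\Gamma$ is the normalization of $\Gamma$.

For every line $V_i\subset(E_1)_{p_i}$, the bundle $E_1^i$ has degree $0$ and is a subsheaf of $E_1$, so it is semistable. By \ref{atiyah}, its class is $q_i(L)$ if and only if it contains the subbundle $L\subset E_1$, that is, if and only if $V_i=L_{p_i}$. The morphism $V_i\mapsto[E_1^i]\in P_i$ between projective lines is therefore bijective, hence an isomorphism. In this way we identify $P$ with the space of all parabolic structures on $E_1$. Let $U\subset P$ be the open set of stable ones.

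\begin{Lemma}\label{big}
\begin{enumerate}
\item[(i)] The complement of $U$ in $P$ has codimension at least two.
\item[(ii)] For $i\ne j$, the locus in $P$ where the vector bundle $E_1^{ij}$ is unstable is an irreducible hypersurface of positive degree in the $i$-th variable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $\bv\notin U$, then by \eqref{stab} some subbundle of $E_1$, of degree $-k\le0$, contains $m\ge 2k+1+\frac n2$ of the lines $V_i$. By \eqref{RR}, the subbundles of degree $-k$ depend on at most $2k+1$ parameters: one for the line bundle and $2k$ for the embedding. So $\bv$ belongs to one of finitely many families of dimension at most $2k+1+(n-m)\le\frac n2$. Finally, $\lfloor\frac n2\rfloor\le n-2$ because $n\ge3$.

(ii) The bundle $E_1^{ij}\subset E_1$ has degree $-1$, so it is unstable exactly when it contains some $L\in J$. This means that $(V_i,V_j)$ lies on the curve $(q_i,q_j)(J)\subset P_i\times P_j$. This curve dominates $P_j$, so its equation involves the $i$-th variable.
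\end{proof}
\end{say}

\begin{say}{\bf The exceptional divisor.}
Consider the map
\[
f:\M\dashrightarrow P,\qquad E_\bv\longmapsto\big([E^1],\dots,[E^n]\big),
\]
which is a morphism on the open subset of $\M^s$ where all the $E^i$ are semistable. On the open subset of $\M^s$ where $E\simeq E_1$, it is inverse to the classifying morphism $U\to\M$. So $f$ is birational, and we regard $U$ as an open subset of both $P$ and $\M$.

\begin{Proposition}\label{delta}
There is exactly one prime divisor $\Delta$ contained in $\M\setminus U$. The map $f$ sends $\Delta$ dominantly to $\Gamma$.
\end{Proposition}

\begin{proof}
The set $\M^s\setminus U$ is the union of the loci $Z_k$, $k\ge0$, on which $E=L\oplus L^{-1}(w)$ with $\deg L=-k$. The stable pairs $(L,\bv)$ form an open subset $Y_k$ of a $(\P^1)^n$-bundle over $\Pic^{-k}(C)$. The fibers of the surjection $Y_k\to Z_k$ are free orbits of the groups $\Aut(E)/\mathbb C^*$, which have dimension $1+h^0(L^{-2}(w))=2k+2$. Hence $Z_k$ is either empty or irreducible of dimension $n-1-2k$. As $\M\setminus\M^s$ contains no divisor by \ref{parabolic}, the only possible prime divisor in $\M\setminus U$ is $\Delta=\overline{Z_0}$. There is such a divisor, because by Lemma \ref{big} the automorphism $e_{12}$ maps a hypersurface of $U$ into $\M\setminus U$.

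At a general point $(L,\bv)$ of $Y_0$, no $V_i$ lies in $L^{-1}(w)$. Then $E^i$ is an extension of $L$ by $L^{-1}(w-p_i)$, so it is semistable with class $q_i(L)$. Thus $f(E_\bv)=q(L)$, and here $L$ is a general point of $J$.
\end{proof}
\end{say}

\section{The Torelli theorem for the central weight}

\begin{say}{\bf Divisors on $\M$.}
For a divisor $A$ on $\M$, let $d(A)=(d_1(A),\dots,d_n(A))$ be the multidegree of the closure of $A|_U$ in $P$. By Lemma \ref{big}(i) we have $\Cl(U)=\Cl(P)=\mathbb Z^n$, so Proposition \ref{delta} gives an exact sequence
\begin{equation}\label{class}
\mathbb Z\Delta\longrightarrow\Cl(\M)\stackrel{d}{\longrightarrow}\mathbb Z^n\longrightarrow0.
\end{equation}
Each $d_i$ is nonnegative on effective divisors, and $\Delta$ is the only prime divisor with $d=0$.

We attach a prime divisor $D_I$ to every subset $I\subset\{1,\dots,n\}$.
\begin{itemize}
\item For $I$ even, let $D_I=e_I(\Delta)$. By Proposition \ref{delta}, it is the only prime divisor at whose general point the vector bundle $E^I$ is unstable. In particular $D_\emptyset=\Delta$.
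\item For $I$ odd, let $D_I$ be the closure of a general fiber of
\[
f_I:\M\dashrightarrow\N(\cO_C(w-S_I))\simeq\P^1,\qquad E_\bv\longmapsto[E^I].
\]
On $U$ the map $f_i$ is the $i$-th projection. By \eqref{compose}, for $K$ even the maps $f_I\circ e_K$ and $f_{I\triangle K}$ agree up to an isomorphism of their targets. So every $f_I$ is a well defined dominant rational map to $\P^1$, and the closures of its general fibers are linearly equivalent prime divisors.
\end{itemize}
In both cases \eqref{compose} gives $e_K(D_I)\sim D_{I\triangle K}$ for $K$ even. Moreover, $D_I$ is defined by a condition on the vector bundle $E^I$, and on $P$ this condition involves only the coordinates $V_i$ with $i\in I$. Therefore
\begin{equation}\label{out}
d_i(D_I)=0\quad\text{if } i\notin I.
\end{equation}
For each $i$ choose some $j\ne i$ and put $\delta_i(A)=d_i(e_{ij}(A))$. This is another homomorphism $\Cl(\M)\to\mathbb Z$ which is nonnegative on effective divisors. We have $\delta_i(D_I)=d_i(D_{I\triangle\{i,j\}})$, so \eqref{out} and Lemma \ref{big}(ii) give
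\begin{equation}\label{in}
\delta_i(D_I)=0\quad\text{if } i\in I,\qquad\text{and}\qquad\delta_i(\Delta)=d_i(D_{ij})>0.
\end{equation}
\end{say}

\begin{say}{\bf Rigid divisors.}
Call a prime divisor $D$ \emph{rigid} if, for every $k\ge1$, the only effective divisor linearly equivalent to $kD$ is $kD$ itself.

\begin{Proposition}\label{rigid}
The rigid prime divisors of $\M$ are exactly the divisors $e_I(\Delta)$ with $I$ even.
\end{Proposition}

\begin{proof}
A rational function with poles only along $\Delta$ is regular on $U$, hence on $P$ by Lemma \ref{big}(i), hence constant. So $\Delta$ and its images $e_I(\Delta)$ are rigid.

Conversely, let $D$ be a rigid prime divisor. If $I\ne\emptyset$, then $D_I\ne\Delta$ by \eqref{in}. So $d(D_I)$ is a nonzero vector with nonnegative entries, and by \eqref{out} it is supported in $I$.

Start with $A=D$. As long as the set $I=\{i:d_i(A)>0\}$ is nonempty, subtract from $A$ the largest rational multiple of $D_I$ that keeps all the $d_i(A)$ nonnegative. Each step makes $I$ strictly smaller, so we end with $d(A)=0$. By \eqref{class} we obtain, in $\Cl(\M)\otimes\mathbb Q$,
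\[
D=a_1D_{I_1}+\dots+a_rD_{I_r}+b\Delta,\qquad a_1,\dots,a_r>0,\quad I_1\supsetneq\dots\supsetneq I_r\ne\emptyset .
\]
Take $i\in I_r$, or any $i$ if $r=0$. Then \eqref{in} gives $0\le\delta_i(D)=b\,\delta_i(\Delta)$, so $b\ge0$.

Thus a positive multiple of $D$ is linearly equivalent to a sum of divisors $D_I$. By rigidity it is equal to that sum, so $D=D_I$ for some $I$. This $I$ is even, since for odd $I$ the divisor $D_I$ moves in a pencil.
\end{proof}
\end{say}

\begin{say}{\bf Recovering the marked curve.}
We can now prove Theorem \ref{main}. Objects attached to $(C',S',w')$ are marked with a prime.

\begin{thm}\label{main inside}
Let $(C,S)$ and $(C',S')$ be elliptic curves with $n\ge3$ distinct marked points each, and let $w\in C$, $w'\in C'$. If there is an isomorphism $\phi:\M(C,S,w)\to\M(C',S',w')$, then there is an isomorphism $\tau:C\to C'$ with $\tau(S)=S'$.
\end{thm}

\begin{proof}
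By Proposition \ref{rigid}, the divisor $\phi^{-1}(\Delta')$ is rigid and hence equal to some $e_I(\Delta)$. Replacing $\phi$ by $\phi\circ e_I$, we may assume that $\phi(\Delta)=\Delta'$.

Let $W=U\cap\phi^{-1}(U')$. By Proposition \ref{delta} and Lemma \ref{big}(i), the complements of $W$ in $P$ and of $\phi(W)$ in $P'$ have codimension at least two. So $\phi|_W$ identifies the spaces of anticanonical sections of $P$ and $P'$. Both anticanonical bundles are very ample, so $\phi|_W$ extends to an isomorphism $\psi:P\to P'$. An automorphism of $(\P^1)^n$ is a product of automorphisms of the factors followed by a permutation. After renumbering $S'$, we therefore have $\psi=\psi_1\times\dots\times\psi_n$ with isomorphisms $\psi_i:P_i\to P_i'$.

Restricting the identity $\psi\circ f=f'\circ\phi$ to $\Delta$, we get $\psi(\Gamma)=\Gamma'$ by Proposition \ref{delta}. Passing to normalizations gives an isomorphism of curves $\sigma:J\to J'$ with $q_i'\circ\sigma=\psi_i\circ q_i$ for all $i$. So $\sigma$ carries the involution of $q_i$ to that of $q_i'$, which means that
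\begin{equation}\label{inv}
\sigma(L)\otimes\sigma\big(L^{-1}(w-p_i)\big)\simeq\cO_{C'}(w'-p_i')\qquad\text{for all }L\in J.
\end{equation}
Define $\tau:C\to C'$ by
\[
\sigma(\cO_C)\otimes\sigma\big(\cO_C(w-p)\big)\simeq\cO_{C'}\big(w'-\tau(p)\big).
\]
This is an isomorphism, being composed of $C\simeq J$, the map $\sigma$, a translation of $J'$, and $J'\simeq C'$. Taking $L=\cO_C$ in \eqref{inv} gives $\tau(p_i)=p_i'$ for all $i$.
\end{proof}

\begin{Remark}
The proof is unaffected by removing subsets of codimension two. So the conclusion still holds if the two moduli spaces are only assumed to be isomorphic in codimension one.
\end{Remark}
\end{say}

\end{document}
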